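\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[french,british]{babel}

\newcommand{\Om}{\widetilde{\Omega}}
\newcommand{\WO}{W^\dagger\Omega}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Comparison with coefficients]{Monsky--Washnitzer and overconvergent de~Rham--Witt cohomology with coefficients over an arbitrary base}
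\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We extend the integral comparison between Monsky--Washnitzer and overconvergent de~Rham--Witt cohomology to every base ring of characteristic $p$ and to every finitely presented module with integrable connection. For rational connections over an algebraically closed field, we show that the comparison holds for all Frobenius lifts if and only if the generic radius of convergence exceeds $p^{-p/(p-1)}$.
\end{abstract}
\selectlanguage{french}
\begin{abstract}
\noindent
Nous \'etendons la comparaison enti\`ere entre les cohomologies de Monsky--Washnitzer et de de~Rham--Witt surconvergente \`a tout anneau de base de caract\'eristique $p$ et \`a tout module de pr\'esentation finie \`a connexion int\'egrable. Pour une connexion rationnelle sur un corps alg\'ebriquement clos, elle vaut pour tout rel\`evement de Frobenius si et seulement si le rayon de convergence g\'en\'erique d\'epasse $p^{-p/(p-1)}$.
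\end{abstract}
\selectlanguage{british}

\section*{Introduction}

Fix a prime $p$ and a commutative ring $R$ of characteristic $p$, which need not be perfect, reduced or noetherian. We put $I_m=V^mW(R)$. The letter $k$ is reserved for a perfect field of characteristic $p$.

Every smooth $R$-algebra $\bar A$ is the reduction $A/I_1A$ of a smooth $W(R)$-algebra $A$ \cite[Tag 07M8]{stacks}. Two complexes are attached to this situation. One is the continuous de~Rham complex $\Om_{A^\dagger}$ of the weak completion of $A$, which goes back to Monsky and Washnitzer \cite{MW}. The other is the overconvergent de~Rham--Witt complex $\WO_{\bar A}$ of Davis, Langer and Zink \cite{DLZ}. Both definitions make sense over $R$, and we recall them in Section~1.

By a \emph{Witt lift} we mean a homomorphism of $W(R)$-algebras $\psi\colon A\to W^\dagger(\bar A)$ which lifts the identity of $\bar A$. Witt lifts exist and extend to $A^\dagger$. For $R=k$, each Frobenius lift $f$ on $A^\dagger$ gives a Witt lift $t_f$ with $Ft_f=t_ff$ \cite[Prop.~3.2]{DLZ}. If $M$ is an $A^\dagger$-module with an integrable connection, a Witt lift induces a map of complexes
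$$
\psi_M\colon M\otimes_{A^\dagger}\Om_{A^\dagger}\longrightarrow M\otimes_{A^\dagger,\psi}\WO_{\bar A},
$$
where the target has the differential $\nabla(m\otimes\omega)=\psi(\nabla m)\omega+m\otimes d\omega$.

Suppose that $R=k$ and $M=A^\dagger$. The two sides have the same cohomology after inverting $p$, and integrally if $\dim\bar A<p$ \cite[Cor.~3.25]{DLZ}. Davis and Zureick-Brown \cite{DZB} treated integral cohomology in degrees below $p$, and this restriction was removed in \cite{ES}.

\begin{thm*}[Ertl--Sprang]
For smooth affine varieties $\Spec\bar A$ over $k$, the groups $H^i(\Om_{A^\dagger})$ are functors of $\bar A$, and they are functorially isomorphic to $H^i(\WO_{\bar A})$ for all $i\geqslant0$.
\end{thm*}

Without growth conditions, coefficients in crystals are well understood \cite{etesse,bloch,LZ,dodd}. In the overconvergent setting the closest work is the preprint \cite{ertl} of Ertl, again for $R=k$. It states the comparison for free modules with integrable connection, integrally on standard \'etale affines and rationally in general, and also for overconvergent isocrystals. The acyclicity of the fractional part of $\WO$ is carried over there from constant to twisted coefficients without an estimate, and we do not use these statements. Mu\~noz-Bertrand described the local structure of $\WO$ as an $A^\dagger$-module over a perfect noetherian base \cite{MB2}, and used it to interpret overconvergent $F$-isocrystals as de~Rham--Witt connections \cite{MB3}.

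We want to determine for which $R$, $\psi$ and $M$ the map $\psi_M$ is a quasi-isomorphism. The first section sets up the growth conditions and shows that $(A,\psi)$ is a retract of a pair with global coordinates, so that no \v Cech argument is needed.

In the second section we decompose $\WO_{\bar A}$. The shape of the decomposition is that of \cite{MB2}, and the device of counting a factor $p$ twice as much as a Verschiebung comes from \cite{MB1}. We prove the decomposition for any base, any \'etale coordinates and any Witt lift, together with an estimate for the contracting homotopy. This estimate allows us to twist the differential in the third section.

The fourth section deals with functoriality. Two Witt lifts agree modulo $V$, but in general not modulo $p$. We therefore replace the homotopy of \cite{ES} by an overconvergent form of the divided power envelopes of \cite{BO}.

The last section concerns connections on $A^\dagger[1/p]$, which need not have a stable lattice. The decisive invariant is the generic radius of convergence $r(M)$. The good connections turn out to be those coming from quasi-nilpotent $p$-connections in the sense of Shiho \cite{shiho}.

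Altogether we prove the following.

\begin{thm*}
Let $R$ be a ring of characteristic $p$ and $A$ a smooth $W(R)$-algebra.
\begin{enumerate}
\item For every Witt lift $\psi$ and every finitely presented $A^\dagger$-module $M$ with integrable connection, $\psi_M$ is a split injective homotopy equivalence.
\item If moreover $M$ is projective and quasi-nilpotent, the target and the homotopy class of $\psi_M$ are canonically independent of $\psi$. They are given by a functorial zigzag of complexes. For $R=k$ the comparison thus extends to all smooth weak formal schemes.
\item Let $R=k$, let $\bar A$ be a domain, and let $M$ be a finite projective $A^\dagger[1/p]$-module with integrable connection. If $r(M)>p^{-p/(p-1)}$, then $\psi_M$ is a homotopy equivalence for every $\psi$. If $r(M)\leqslant p^{-p/(p-1)}$ and $k$ is algebraically closed, there is a Frobenius lift $f$ on $A^\dagger$ for which $(t_f)_M$ is not a quasi-isomorphism.
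\end{enumerate}
\end{thm*}

Part (a) requires neither flatness of $M$ nor any nilpotence or convergence of the connection. The theorem of Ertl and Sprang is contained in the case $R=k$, $M=A^\dagger$ of (a) and (b), and it is not used in the proofs.

\section{Growth conditions}

Throughout, an infinite sum of subgroups denotes the group of all series with one term in each of them. These series will always converge.

Choose generators $y=(y_1,\dots,y_N)$ of $A$. Let $I_m[y]_D$ be the set of values at $y$ of polynomials of degree $\leqslant D$ with coefficients in $I_m$. The weak completion is
$$
A^\dagger=\bigcup_{C>0}\ \sum_{m\geqslant0}I_m[y]_{C(m+1)}\ \subset\ \widehat A=\varprojlim A/I_mA .
$$
As $I_lI_m\subset I_{l+m}$, this is a ring independent of $y$, and every $W(R)$-homomorphism $A\to B^\dagger$ extends by continuity to $A^\dagger$. These extensions are our morphisms. We set $\Om_{A^\dagger}=A^\dagger\otimes_A\Omega_{A/W(R)}$, with $d$ extended by continuity.

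Let $W\Omega_{\bar A}$ be the de~Rham--Witt complex relative to $R$ \cite{LZ}, and $\Fil^m$ the kernel of its projection to $W_m\Omega_{\bar A}$. The differential is $W(R)$-linear, and
$$
FV=VF=p,\qquad V(\omega F\eta)=V(\omega)\eta,\qquad FdV=d,\qquad Vd=p\,dV .
$$

Let $S=R[Y_1,\dots,Y_N]$ map onto $\bar A$ by $Y_i\mapsto y_i$. We use the following form of \cite[Thm.~2.8, Prop.~2.17]{LZ}. Each element of $W\Omega_S$ is uniquely a convergent sum of basic Witt differentials $e(\xi,\kappa,\mathcal P)$. Here $\kappa\in\mathbb N[1/p]^N$ has denominator $p^u$, the partition $\mathcal P$ runs through a finite set, and $\xi=V^u\xi'\in I_u$. The sum lies in $\Fil^m$ if and only if all $\xi$ lie in $I_m$. Moreover $e(\xi,\kappa,\mathcal P)$ equals $V^u(\xi'\omega)$ or $dV^u(\xi'\omega)$, where $\omega$ is a $\mathbb Z$-linear combination of monomials $[Y]^\alpha d[Y]_J$ with $|\alpha|+|J|=p^u|\kappa|$, independent of $R$ and $\xi$.

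An element has \emph{weight $\leqslant D$} if only $\kappa$ with $|\kappa|\leqslant D$ occur in it. Weights add in products, are preserved by $d$, multiplied by $p$ under $F$ and divided by $p$ under $V$. The Teichm\"uller lift of a polynomial of degree $\leqslant D$ has weight $\leqslant D$.

Let $\cV^{l,u}_D\subset W\Omega_{\bar A}$ be the group generated by the images of the elements $V^u(\xi\eta)$, with $\xi\in I_l$ and $\eta\in W\Omega_S$ of weight $\leqslant p^uD$. Put
$$
\cV^u_D=\cV^{0,u}_D,\qquad \cG^u_D=\cV^u_D+d\cV^u_D .
$$
The description above shows that
\begin{equation}\label{fil1}
\text{elements of $\Fil^1W\Omega_S$ of weight $\leqslant D$ map into $\cG^1_D$.}
\end{equation}
Following \cite[Sec.~1]{DLZ}, $\WO_{\bar A}$ is the image of the set of sums satisfying $\mathrm{ord}_V\xi\geqslant\varepsilon|\kappa|-C$ for some $\varepsilon,C>0$. Equivalently,
$$
\WO_{\bar A}=\bigcup_{C>0}\ \sum_{m\geqslant 0}\cG^m_{C(m+1)} .
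$$
A substitution of polynomials of degree $\leqslant\delta$ multiplies weights by at most $\delta$. Hence $\WO_{\bar A}$ is independent of $y$ and functorial in $\bar A$.

Since $p\in I_1$ and $FI_l\subset I_l$, the relations between $F$, $V$ and $d$ give
\begin{equation}\label{rule1}
\cV^{l+1,u}_D\subset\cV^{l,u+1}_D,\qquad I_{l'}\cV^{l,u}_D\subset\cV^{l+l',u}_D ,
\end{equation}
and, for $a\leqslant u$,
\begin{equation}\label{rule2}
\cV^{l',a}_{D'}\cV^{l,u}_D\subset\cV^{l+l'+a,u}_{D+D'},\qquad
(d\cV^{l',a}_{D'})\cV^{l,u}_D\subset\cV^{l+l',u}_{D+D'},\qquad
\cG^a_{D'}\cG^u_D\subset\cG^u_{D+D'} .
\end{equation}
In particular, for all $a$ and $u$,
\begin{equation}\label{rule3}
\cV^a_{D'}\cV^{l,u}_D\subset\cV^{l,u+a}_{D+D'} .
\end{equation}
By \eqref{fil1}, an overconvergent Witt vector with zeroth component $\bar a$ lies in $[\bar a]+\sum_{j\geqslant1}\cV^j_{cj}$ for some $c$. So for each Witt lift $\psi$ there is, by \eqref{rule3}, a constant $c_0$ with
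\begin{equation}\label{psi}
\psi(y^\alpha)\in[y]^\alpha+\sum_{j\geqslant1}\cV^j_{|\alpha|+c_0j}\qquad\text{for all }\alpha .
\end{equation}
It follows that $\psi$ extends by continuity to a map of differential graded algebras $\Om_{A^\dagger}\to\WO_{\bar A}$.

\begin{lem}\label{hensel}
Let $C$ be $A^\dagger$ or $W^\dagger(\bar A)$, and let $\mathfrak c$ be an ideal contained in the kernel of $C\to\bar A$. Then $(C,\mathfrak c)$ is a henselian pair. In particular Witt lifts exist, and every homomorphism $\bar B\to\bar A$ of smooth $R$-algebras lifts to $B^\dagger\to A^\dagger$.
\end{lem}

\begin{proof}
Finitely many elements of the kernel lie in $\sum_{j\geqslant1}I_j[y]_{cj}$, respectively $\sum_{j\geqslant1}\cV^j_{cj}$, for some $c$. The indices add in products, so every power series over $\mathbb Z$ in these elements converges in $C$. Thus $\mathfrak c$ lies in the Jacobson radical. A polynomial $X^n(X-1)+a_nX^n+\dots+a_0$ with $a_i\in\mathfrak c$ has a root given by such a power series with constant term $1$, and the equation shows that this root lies in $1+\mathfrak c$. This is Gabber's criterion \cite[Tag 09XI]{stacks}. Points of smooth algebras lift along henselian pairs \cite[Tags 07M7, 09XI]{stacks}.
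\end{proof}

We say that $A$ \emph{has coordinates} if it is \'etale over some $W(R)[T_1,\dots,T_n]$. The next lemma is a variant of Elkik's construction with the conormal bundle \cite{elkik}.

\begin{lem}\label{retract}
Let $\psi$ be a Witt lift of $A$. There are an algebra $B$ with coordinates, a Witt lift $\psi_B$ of $B$, and homomorphisms $A\to B\to A$ which are compatible with the Witt lifts and compose to the identity.
\end{lem}

\begin{proof}
The conormal sequence $0\to Q\to\bigoplus_iA\,dY_i\to\Omega^1_{A/W(R)}\to0$ splits. Let $s$ be a retraction onto $Q$, and put $T_i=y_i+s(dY_i)\in\Sym_AQ$. The $dT_i$ form a basis of the differentials of this smooth algebra along the zero section. By Nakayama's lemma they form a basis over $B=(\Sym_AQ)[1/g]$, for some $g$ equal to $1$ on the zero section. So $B$ has coordinates, and the zero section gives $B\to A$.

The kernel of $W^\dagger(\bar B)\to W^\dagger(\bar A)$ is an $A$-module through $\psi$, and it surjects onto the kernel of $\bar B\to\bar A$. Since $Q$ is projective, $Q\to\bar B$ lifts to the former kernel. This defines $\Sym_AQ\to W^\dagger(\bar B)$, and the image of $g$ is a unit by Lemma~\ref{hensel}.
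\end{proof}

\section{A decomposition result}

In this section $A$ has coordinates $T_1,\dots,T_n$, which we include among the $y_i$, and $\psi$ is any Witt lift.

Let $0=B_0\subset B_1\subset\dots\subset Z_1\subset Z_0=\Omega_{\Fp[T]}$ be the iterated boundaries and cycles \cite[0.2.2]{illusie}. Put $E_0=\{dT_J\}$. Choose a finite set $E_1$ of monomials $T^jdT_J$, with all $j_i<p$, which is a basis of $Z_0/Z_1$ over $\Fp[T^p]$. For example, take those for which the multidegree $j+1_J$ has an entry prime to $p$, and the first such entry has its index outside $J$. For $v\geqslant1$ let
$$
E_v=\{T^{pj}e:\ e\in E_1,\ 0\leqslant j_i<p^{v-1}\}.
$$
We regard $e\in E_v$ as a de~Rham--Witt form via $T_i\mapsto[T_i]$. It has weight $\leqslant np^v$.

The map $F^j$ induces the inverse Cartier isomorphism $Z_0\to Z_j/B_j$, which carries $Z_1$ and $B_1$ onto $Z_{j+1}/B_j$ and $B_{j+1}/B_j$ \cite[0.2.2, I.3]{illusie}. Hence the three families
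\begin{equation}\label{basis}
(F^{u-v}e)_{1\leqslant v\leqslant u,\ e\in E_v},\qquad (F^ue)_{e\in E_0},\qquad (F^{u-v}de)_{1\leqslant v\leqslant u,\ e\in E_v}
\end{equation}
are homogeneous bases of $Z_0/Z_u$, $Z_u/B_u$ and $B_u$ over $\Fp[T^{p^u}]$. Let $\bar A^{(u)}=R\otimes_{F^u,R}\bar A$, embedded in $\bar A$ by $r\otimes a\mapsto ra^{p^u}$. As $\bar A$ is \'etale over $R[T]$, we have $\Omega_{\bar A/R}=\bar A^{(u)}\otimes_{\Fp[T^{p^u}]}Z_0$. So the families \eqref{basis} together form a basis of $\Omega_{\bar A/R}$ over $\bar A^{(u)}$.

For $e\in E_0$ and $b\in A^\dagger$ we write $b*e=\psi(be)$. For $e\in E_v$ with $v\geqslant1$, we define $b*e$ on $I_vA=I_v\otimes_{W(R)}A$ by
$$
\bigl(V^v(\xi)a\bigr)*e=\psi(a)V^v(\xi e).
$$
This sends $I_mA$ into $\Fil^m$, so it extends by continuity to the kernel of $\widehat A\to A/I_vA$.

Given $c>0$, let $P^l_D$ be the group of families $b=(b_e)$, indexed by $\coprod_{v\geqslant1}E_v$, such that
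$$
b_e\in\sum_{m\geqslant l+v}I_m[y]_{D+c(2m-v)}\qquad\text{for }e\in E_v .
$$
Let $P$ be the union of the $P^0_D$ over all $c$ and $D$. It is an $A^\dagger$-module, graded by the degree of the forms $e$. The map $\iota(b)=\sum_eb_e*e$ is $A^\dagger$-linear with respect to $\psi$.

\begin{prop}\label{decomp}
\begin{enumerate}
\item The map
$$
\Phi\colon\Om_{A^\dagger}\oplus P\oplus P\to\WO_{\bar A},\qquad(\omega,b,b')\mapsto\psi(\omega)+\iota(b)+d\iota(b')
$$
is well defined and bijective. An image lies in $\Fil^m$ if and only if all coefficients of $\omega$, $b$ and $b'$ vanish in $A/I_mA$.
\item Let $h$ be the third component of $\Phi^{-1}$ and let $\theta\in\WO_{\bar A}$. For every sufficiently large $c$ and all $l,D\geqslant0$,
$$
h\bigl(\theta\cdot\iota(P^l_D)\bigr)\subset P^{l+1}_{D+3c}.
$$
\end{enumerate}
\end{prop}

We need one lemma for injectivity and one for surjectivity.

\begin{lem}\label{graded}
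Let $\alpha,\beta\in\Omega_{\bar A/R}$ satisfy $V^m\alpha+dV^m\beta=0$ in $W_{m+1}\Omega_{\bar A}$. Then $\beta\in\bar A^{(m)}Z_m$. If $\beta=0$, then $\alpha\in\bar A^{(m)}B_m$.
\end{lem}

\begin{proof}
For $\Fp[T]$ this is \cite[I.3.8, I.3.9]{illusie}.

Next let $\bar A=R[T]$, and consider $\pi_R(\alpha,\beta)=V^m\alpha+dV^m\beta$ on $R\otimes_{\Fp}(Z_0\oplus Z_0)$. It suffices to show that $\ker\pi_R=R\otimes\ker\pi_{\Fp}$. The basic Witt differentials with coefficient $V^m[r]$ have the form $V^m([r]F^{m-u}\omega)$ or $dV^m([r]F^{m-u}\omega)$. They therefore provide a subspace $H\subset Z_0\oplus Z_0$, independent of $R$, such that $\pi_R$ maps $R\otimes H$ bijectively onto $\Fil^m/\Fil^{m+1}$. In particular $H$ is a complement of $\ker\pi_{\Fp}$.

It remains to see that $\pi_R(r\otimes z)=0$ for $z\in\ker\pi_{\Fp}$. By functoriality we may take for $R$ the polynomial ring $\Fp[r]$. By the bijection just found we may then replace $R$ by its perfection. There $\pi_R(r\otimes z)=[r^{1/p^m}]\pi_R(1\otimes z)=0$.

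In general, $W_{m+1}(\bar A)$ is \'etale over $W_{m+1}(R[T])$, and both $W_{m+1}\Omega$ and $F^m_*\Omega$ commute with this base change \cite[Prop.~1.7 and Appendix]{LZ}. The maps $V^m\colon F^m_*\Omega\to W_{m+1}\Omega$ and $dV^m\colon F^m_*\Omega\to W_{m+1}\Omega/V^m\Omega$ are linear, so their kernels commute with it as well.
\end{proof}

\begin{lem}\label{step}
There is a constant $c_1$ such that, for all $l,u,D\geqslant0$, every $x\in\cV^{l,u}_D$ can be written as
$$
x=\sum_{v=0}^u\sum_{e\in E_v}b_e*e+\sum_{j\geqslant1}(x_j+dx'_j)
$$
with $b_e\in I_{l+u}[y]_{D+c_1}$, $x_j\in\cV^{l,u+j}_{D+c_1j}$ and $x'_j\in\cV^{l+u,j}_{D+c_1j}$.
\end{lem}

\begin{proof}
We write $O(1)$ for constants independent of $l$, $u$ and $D$. For $\xi\in I_l$ we have $V^u(\xi V\eta)=V^{u+1}(F(\xi)\eta)$ and $V^u(\xi\,dV\eta)=dV^{u+1}(p^uF(\xi)\eta)$. Hence
\begin{equation}\label{error}
V^u\bigl(\xi\,\cG^1_{p^uD}\bigr)\subset\cV^{l,u+1}_D+d\cV^{l+u,u+1}_D ,
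\end{equation}
and such terms are admissible errors. By \eqref{fil1} we may thus assume that $x=V^u(\xi\eta)$, where $\eta=[y]^\beta d[y]_J$ has weight $\leqslant p^uD$. We claim that, modulo $\cG^1_{p^u(D+O(1))}$,
\begin{equation}\label{claim}
\eta\equiv\sum_{v=0}^u\sum_{e\in E_v,\,\alpha}[r_{e,\alpha}]F^{u-v}\bigl([y]^{p^v\alpha}e\bigr)+\sum_{v=1}^u\sum_{e\in E_v,\,\alpha}[s_{e,\alpha}]F^{u-v}d\bigl([y]^{p^v\alpha}e\bigr)
\end{equation}
with $r_{e,\alpha},s_{e,\alpha}\in R$ and $|\alpha|\leqslant D+O(1)$. The data $(\bar A,y,T)$ descend to a finitely generated subring of $R$, and \eqref{claim} is preserved by base change. So we may assume for its proof that $R$ is noetherian.

We first work in $\Omega_{\bar A/R}$. Each of the finitely many $y^\beta$ with all $\beta_i<p$ is a sum $\sum_{j_i<p}g_j(y^p)T^j$ with $g_j\in S$, say of degree $\leqslant c_2$. Then any monomial of degree $\leqslant D$ is such a sum with $\deg g_j\leqslant D/p+c_2$. Iterating, a monomial of degree $\leqslant p^uD$ equals $\sum_{j_i<p^u}g_j(y^{p^u})T^j$ with $\deg g_j\leqslant D+2c_2$. Rewriting $dy_J$ in terms of the $dT_{J'}$ adds $O(1)$ to the degree. Finally, by homogeneity, the coefficients of $T^jdT_{J'}$ in the basis \eqref{basis} have degree $\leqslant n$ in $T^{p^u}$. This gives \eqref{claim} modulo $\Fil^1$.

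The difference of the two sides of \eqref{claim} is therefore the image of some $\eta'\in W\Omega_S$ of weight $\leqslant D'=p^u(D+O(1))$, whose reduction lies in the kernel of $\Omega_{S/R}\to\Omega_{\bar A/R}$. Choose, once and for all, finitely many elements $\omega_i$ of this kernel whose leading forms generate its module of leading forms. The reduction of $\eta'$ is then $\sum a_i\omega_i$ with $\deg a_i\leqslant D'$. Each $\omega_i$ is a sum of terms $a\,dY_J$ and $b\,da\,dY_J$ with $a\in\ker(S\to\bar A)$. Taking Teichm\"uller lifts, we obtain a lift $\tilde\omega_i$ of weight $O(1)$ which vanishes in $W\Omega_{\bar A}$. Now \eqref{fil1}, applied to $\eta'-\sum[a_i]\tilde\omega_i$, proves the claim.

Multiply \eqref{claim} by $\xi$ and apply $V^u$. The remainder is covered by \eqref{error}. A term of the second sum becomes
$$
dV^v\bigl(p^vV^{u-v}(\xi[s])\,[y]^{p^v\alpha}e\bigr)\in d\cV^{l+u,v}_{|\alpha|+n}.
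$$
A term of the first sum becomes $[y]^\alpha V^v(\xi'e)$ with $\xi'=V^{u-v}(\xi[r])$. We compare it with $b*e$ for $b=V^v(\xi')y^\alpha\in I_{l+u}[y]_{|\alpha|}$. If $v\geqslant1$, the difference lies in $\sum_{j\geqslant1}\cV^{l,u+j}_{|\alpha|+n+c_0j}$ by \eqref{psi} and \eqref{rule3}, because $V^v(\xi'e)\in\cV^{l,u}_n$. If $v=0$, we apply \eqref{psi} and \eqref{rule2} to a product of at most $n+1$ factors and get
\begin{equation}\label{psiforms}
\psi(y^\alpha e)-[y]^\alpha e\in\sum_{j\geqslant1}\cG^j_{|\alpha|+n+(n+1)c_0j}.
\end{equation}
By \eqref{rule1}, multiplication by $\xi'\in I_{l+u}$ turns this into errors of the required form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decomp}]
Take $c\geqslant\max(c_0,c_1,n)$ and put
$$
\cX^l_D=\sum_{m\geqslant l}\cV^m_{D+2cm},\qquad
\cY^l_D=\sum_{l'\geqslant l,\ u\geqslant1}\cV^{l',u}_{D+c(2l'+u)} .
$$
Then $\WO_{\bar A}$ is the union of the groups $\cX^0_D+d\cY^0_D$ over all $c$ and $D$. In each rearrangement below, only finitely many terms contribute to a given index.

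For $e\in E_v$ and $b\in I_m[y]_{D'}$ with $m\geqslant v\geqslant1$, the inclusions \eqref{psi} and \eqref{rule3} give $b*e\in\sum_{j\geqslant0}\cV^{m-v,v+j}_{D'+n+c_0j}$. Hence
\begin{equation}\label{A}
\iota(P^l_D)\subset\cY^l_{D+c},
\end{equation}
and $\Phi$ is well defined.

Suppose that all coefficients $b_e$, $b'_e$ of $(\omega,b,b')$ vanish in $A/I_mA$, those of $\omega$ being indexed by $E_0$. Let $\bar b_e$, $\bar b'_e$ be their classes in $I_mA/I_{m+1}A=\bar A^{(m)}$. The image of $\Phi(\omega,b,b')$ in $W_{m+1}\Omega_{\bar A}$ is
$$
V^m\Bigl(\sum_{v=0}^m\sum_{e\in E_v}\bar b_eF^{m-v}e\Bigr)+dV^m\Bigl(\sum_{v=1}^m\sum_{e\in E_v}\bar b'_eF^{m-v}e\Bigr),
$$
where for $v=0$ we use \eqref{psiforms}. If it vanishes, Lemma~\ref{graded} and the bases \eqref{basis} show first that all $\bar b'_e$ vanish, and then that all $\bar b_e$ vanish. By induction on $m$ we obtain the second assertion of (a), and with it the injectivity of $\Phi$.

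For surjectivity it is enough to prove that
\begin{align}
\cX^l_D&\subset\psi(\Om_{A^\dagger})+\iota(P)+d\cY^l_D,\label{B}\\
d\cY^l_D&\subset\psi(\Om_{A^\dagger})+d\iota(P^l_{D+c}).\label{C}
\end{align}
For \eqref{B}, apply Lemma~\ref{step} successively to the terms of index $m=l,l+1,\dots$. The errors $x_j\in\cV^{m+j}_{D+2cm+cj}$ are absorbed into later terms. The errors $x'_j\in\cV^{m,j}_{D+c(2m+j)}$ add up to an element of $\cY^l_D$. The coefficients $b_e\in I_m[y]_{D+2cm+c}$ add up to elements of $\Om_{A^\dagger}$ and $P$.

For \eqref{C}, fix $l'$ and proceed in the same way with $u=1,2,\dots$. The $x_j$ are again absorbed, and the $dx'_j$ are killed by $d$. Step $(l',u)$ produces coefficients $b_e\in I_m[y]_{D+c+c(2l'+u)}$, where $m=l'+u$ and $e\in E_v$ with $v\leqslant u$. Since $m\geqslant l+v$ and $2l'+u\leqslant2m-v$, those with $v\geqslant1$ add up to an element of $P^l_{D+c}$. Those with $v=0$ contribute to $\psi(\Om_{A^\dagger})$. This proves (a).

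For (b), enlarge $c$ so that $\theta=\sum_a(\theta_a+d\theta'_a)$ with $\theta_a,\theta'_a\in\cV^a_{c(a+1)}$. Let $x\in\cV^{l',u}_{D+c(2l'+u)}$ with $u\geqslant1$, and put $D'=D+c+c(2l'+u+a)$. By \eqref{rule1}--\eqref{rule3},
\begin{align*}
\theta_ax&\in\cV^{l'+u+a}_{D'},\\
(d\theta'_a)x&\in\cV^{l'+u}_{D'}&&\text{if }a\leqslant u,\\
(d\theta'_a)x=d(\theta'_ax)\pm\theta'_a\,dx&\in d\cV^{l'+u,a}_{D'}+\cV^{l'+a}_{D'}&&\text{if }a>u .
\end{align*}
Consequently $\theta\,\cY^l_D\subset\cX^{l+1}_{D+c}+d\cY^{l+1}_{D+c}$. Together with \eqref{A}, \eqref{B} and \eqref{C} this proves (b).
\end{proof}

\section{An integral comparison with coefficients}

\begin{thm}\label{main}
Let $A$ be a smooth $W(R)$-algebra, $\psi$ a Witt lift, and $M$ a finitely presented $A^\dagger$-module with an integrable connection. Then $\psi_M$ is a split injective homotopy equivalence of complexes of $W(R)$-modules. The retraction and the homotopy can be chosen functorially in $M$.
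\end{thm}

\begin{proof}
By Lemma~\ref{retract}, $\psi_M$ is a retract of the corresponding map for $M\otimes B^\dagger$. The assertion passes to retracts, so we may assume that $A$ has coordinates.

For any $A^\dagger$-module $M$ with a connection, integrable or not, consider
\begin{align*}
\Phi_M\colon (M\otimes\Om_{A^\dagger})\oplus(M\otimes P)\oplus(M\otimes P)&\longrightarrow M\otimes_\psi\WO_{\bar A},\\
(\omega,b,b')&\longmapsto\psi_M(\omega)+\iota(b)+\nabla\iota(b').
\end{align*}
We show that $\Phi_M$ is bijective if $M$ is finitely presented. This suffices: if $\nabla^2=0$, the images of the last two summands form a contractible subcomplex, which is a functorial complement to the image of $\psi_M$.

Suppose first that $M$ is free of rank $s$, with $\nabla=d+\Theta$. Then $\Phi^{-1}\Phi_M$ is triangular with diagonal $(1,1,1+\Gamma)$, where
$$
\Gamma=h\circ\psi(\Theta)\circ\iota\colon P^s\to P^s .
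$$
Let $b\in P^s$. Choose $c$ and $D$ so large that $b\in(P^0_D)^s$ and that Proposition~\ref{decomp}(b) applies to the entries of $\psi(\Theta)$. Then $\Gamma^\nu b\in(P^\nu_{D+3c\nu})^s$. The coefficients of $\Gamma^\nu b$ at $e\in E_v$ therefore lie in $\sum_{m\geqslant\nu+v}I_m[y]_{D+5cm}$, and $\sum_\nu(-\Gamma)^\nu b$ converges to an element of $P^s$. By Proposition~\ref{decomp}(a), $\Gamma$ is continuous. Hence this series defines an inverse of $1+\Gamma$.

In general choose a surjection $L_0\to M$ from a finite free module, and lift the connection to $L_0$ on a basis. The kernel is finitely generated, and it is stable under the connection because $\Om^1_{A^\dagger}$ is free. Repeating the construction gives an exact sequence $L_1\to L_0\to M\to0$ of horizontal maps. The connections on $L_0$ and $L_1$ need not be integrable, but $\Phi_{L_0}$ and $\Phi_{L_1}$ are bijective all the same. The source and target of $\Phi_M$ are right exact in $M$, so $\Phi_M$ is bijective.
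\end{proof}

\begin{rem}
Neither hypothesis can simply be omitted. Let $A=W(k)[T]$ and $\psi(T)=[T]$. The weights congruent to $1/p$ modulo $\mathbb Z$ contribute to the cokernel of $\psi_M$ the direct summand $1+pT\nabla_{\partial}\colon M\to M$. This is not acyclic if $M$ is the ring of differential operators $A^\dagger[\partial]$.

For the singular algebra $A=W(k)[T]/(T^{p+1})$, the non-zero element $[T]^p$ is killed by $p$, and $d[T]^p=V([T]^{p^2-1}d[T])=0$. So $H^0(\WO_{\bar A})$ has torsion, whereas $A$ has none.
\end{rem}

\section{Functoriality of the comparison}

Let $D_m$ be the divided power envelope of $W_m(\bar A)\otimes_{W(R)}A\to\bar A$, compatible with the divided powers $\gamma_j(Vw)=\frac{p^{j-1}}{j!}V(w^j)$ on $W_m(\bar A)$. The de~Rham--Witt differential is a divided power derivation \cite[Sec.~1]{LZ}. So we have the usual differential graded algebra
$$
\widehat\cD=\varprojlim_m\ D_m\otimes_{W_m(\bar A)\otimes A}\bigl(W_m\Omega_{\bar A}\otimes_{W(R)}\Omega_{A/W(R)}\bigr),\qquad d\gamma_j(x)=\gamma_{j-1}(x)\,dx .
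$$
It receives maps from $W\Omega_{\bar A}$ and $\Om_{A^\dagger}$, and a Witt lift induces a retraction $r_\psi\colon\widehat\cD\to W\Omega_{\bar A}$.

Suppose that $A$ has coordinates, and put $x_i=T_i-\psi(T_i)$. Then $D_m$ is the divided power polynomial algebra over $W_m(\bar A)$ in the $x_i$ \cite[Prop.~3.32]{BO}. Each element of $\widehat\cD$ is uniquely a series $\sum w_{\alpha,J}\gamma_\alpha(x)dx_J$ with $w_{\alpha,J}\to0$ in $W\Omega_{\bar A}$. The image of $a\in A^\dagger$ is its Taylor series $\sum\psi(\partial^\alpha a)\gamma_\alpha(x)$, and $r_\psi$ takes the constant term.

For general $A$, and a finite family $z$ in the kernel of $\widehat\cD^0\to\bar A$, put
$$
\cD_z=\bigcup_{C>0}\ \sum_{m\geqslant0}\ \sum_{|\alpha|\leqslant C(m+1),\ J}\cG^m_{C(m+1)}\,\gamma_\alpha(z)\,dz_J .
$$
By \eqref{rule2} this is a differential graded subalgebra. Let $\cD^\dagger$ be the union of the $\cD_z$ over all finite families of differences $a-w$, where $a\in A^\dagger$ and $w\in W^\dagger(\bar A)$ have the same image in $\bar A$. It contains the images of $\WO_{\bar A}$ and $\Om_{A^\dagger}$, and it is functorial in $A^\dagger$.

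Let $M$ be a finite projective $A^\dagger$-module with an integrable connection. We assume it to be \emph{quasi-nilpotent}, which means that the $p$-curvature of $M\otimes\bar A$ is nilpotent. Let $\WO(M)\subset M\otimes_{A^\dagger}\cD^\dagger$ be the subcomplex of those $\omega$ for which $\omega$ and $\nabla\omega$ have degree zero in the factor $\Omega_{A/W(R)}$.

\begin{thm}\label{zigzag}
The maps
$$
M\otimes\Om_{A^\dagger}\longrightarrow M\otimes\cD^\dagger\longleftarrow\WO(M)
$$
are homotopy equivalences, functorial in $(A^\dagger,M)$. For every Witt lift $\psi$, the retraction $r_\psi$ induces a map $M\otimes\cD^\dagger\to M\otimes_\psi\WO_{\bar A}$. It restricts to $\psi_M$ on the left-hand term and to an isomorphism on the right-hand term. In particular $\WO(A^\dagger)=\WO_{\bar A}$.
\end{thm}

\begin{lem}\label{taylor}
Suppose that $A$ has coordinates, and let $x_i=T_i-\psi(T_i)$.
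\begin{enumerate}
\item For $\mu\in M$, the series $\epsilon(\mu)=\sum_\alpha\nabla^\alpha\mu\otimes\gamma_\alpha(x)$ lies in $M\otimes_\psi\cD_x$.
\item We have $\cD^\dagger=\cD_x$, and the kernel of $\cD_x^0\to\bar A$ lies in the Jacobson radical.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $M$ as a direct summand of a finite free module, and extend $\nabla_i=\nabla_{\partial/\partial T_i}$ by zero on a complement. For some $q$, all $\nabla_i^q$ vanish after reduction to $\bar A$. Write $\nabla_i^q=\sum_{j\leqslant q}G_j\partial_i^{[j]}$ in terms of Hasse derivatives. Evaluating on the powers of $T_i$ shows that the matrices $G_j$ have entries in the kernel of $A^\dagger\to\bar A$.

The operators $\partial_i^{[j]}$ with $j\leqslant q$ raise degrees in $y$ by a bounded amount. So, for large $c$, the operator $\nabla_i^q$ sends vectors with entries in $\sum_{m\geqslant l}I_m[y]_{D+cm}$ to vectors with entries in $\sum_{m\geqslant l+1}I_m[y]_{D+cm}$. Hence $\nabla^\alpha\mu$ has entries in $\sum_{m\geqslant|\alpha|/q-n}I_m[y]_{D+cm}$, with $c$ and $D$ independent of $\alpha$. Now apply \eqref{psi}.

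(b) Let $z\in\cD_x^0$ map to zero in $\bar A$. For some $C$ it is a sum of terms $w\gamma_\alpha(x)$ with $w\in\cV^m_{C(m+1)}$, $|\alpha|\leqslant C(m+1)$ and $(m,\alpha)\neq(0,0)$. If $\alpha\ne0$, the $j$-th divided power of such a term is an integer multiple of $w^j\gamma_{j\alpha}(x)$. If $\alpha=0$, it lies in $\cV^{j(m-1)}_{jC(m+1)}$, by the formula for $\gamma_j(Vw)$. The addition formula and \eqref{rule3} now give
$$
\gamma_j(z)\in\sum_{m\geqslant0}\ \sum_{|\alpha|\leqslant C(m+2j)}\cV^m_{C(m+2j)}\,\gamma_\alpha(x)\qquad\text{for all }j .
$$
With \eqref{rule2} it follows that $\cD_z\subset\cD_x$ for every finite family $z$ of such elements. By (a) for $M=A^\dagger$, this applies to the differences $a-w$, whence $\cD^\dagger=\cD_x$. Finally $(1-z)^{-1}=\sum_jj!\,\gamma_j(z)$ lies in $\cD_z$, because $p^{\lfloor j/p\rfloor}$ divides $j!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zigzag}]
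Functoriality is clear from the construction. By Lemma~\ref{retract} we may thus assume that $A$ has coordinates.

By the Leibniz rule and Lemma~\ref{taylor}, $\epsilon$ extends to a $\cD^\dagger$-linear map
$$
\epsilon\colon M\otimes_{A^\dagger}\cD^\dagger\to M\otimes_\psi\cD^\dagger .
$$
It commutes with the differentials since $dT_i=d\psi(T_i)+dx_i$. In degree zero it is a map of finite projective modules which reduces to the identity of $M\otimes\bar A$. So it is bijective by Lemma~\ref{taylor}(b).

The map $\epsilon$ preserves the degree in $\Omega_{A/W(R)}$. It therefore identifies $\WO(M)$ with the series which involve no $dx_i$ and are killed by all $\partial/\partial x_i$. These are the constant series $M\otimes_\psi\WO_{\bar A}$, and $r_\psi$ becomes the constant term.

The contracting homotopy of the divided power Poincar\'e lemma is built from the maps $\gamma_j(x_i)dx_i\mapsto\gamma_{j+1}(x_i)$. It is $\WO_{\bar A}$-linear in the graded sense and preserves $\cD_x$. Thus $r_\psi$ and the right-hand map are homotopy equivalences. By Theorem~\ref{main} so is the left-hand map.
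\end{proof}

\begin{cor}
\begin{enumerate}
\item In the homotopy category of complexes of $W(R)$-modules, $\Om_{A^\dagger}$ is a functor of the smooth $R$-algebra $\bar A$. All Witt lifts induce the same functorial isomorphism $\Om_{A^\dagger}\simeq\WO_{\bar A}$.
\item Let $\mathfrak X$ be a smooth weak formal scheme over $W(k)$ in the sense of \cite{meredith}, with special fibre $X$. Then $\Om_{\mathfrak X}$ and $\WO_X$ are linked by a functorial zigzag of quasi-isomorphisms of sheaves of differential graded algebras. In particular $\mathbb H^i(\mathfrak X,\Om_{\mathfrak X})\cong\mathbb H^i(X,\WO_X)$ for all $i$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Homomorphisms lift by Lemma~\ref{hensel}. Two lifts induce the same map on $\WO$, hence homotopic maps on $\Om$ by Theorem~\ref{zigzag}. By the same theorem, every Witt lift represents the zigzag.

(b) Sheafify the zigzag on the basis of affine open subsets.
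\end{proof}

\section{A sharp rational comparison}

Now let $R=k$ and let $\bar A$ be a domain of dimension $n$. The ring $A^\dagger$ is noetherian \cite{fulton}. Its localisation $\cO$ at $(p)$ is a discrete valuation ring, and we normalise $|p|=1/p$. Choose $t_1,\dots,t_n\in A$ whose differentials form a basis of $\Om^1_{A^\dagger}\otimes\cO$, and let $\partial_i$ be the dual derivations.

Let $M$ be a finite projective $A^\dagger[1/p]$-module with an integrable connection, and put $\nabla_i=\nabla_{\partial_i}$. Using the norm attached to any $\cO$-lattice in $M\otimes\cO$, set
$$
\rho(M)=\max_i\lim_{j\to\infty}\|\nabla_i^j\|^{1/j}.
$$
The generic radius of convergence is $r(M)=p^{-1/(p-1)}/\rho(M)$. Thus $r(M)>p^{-p/(p-1)}$ means $\rho(M)<p$. We abbreviate $H^i(M\otimes\Om_{A^\dagger})$ to $H^i(M)$.

\begin{thm}\label{sharp}
\begin{enumerate}
\item If $\rho(M)<p$, then $\psi_M$ is a homotopy equivalence for every Witt lift $\psi$.
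\item If $\rho(M)\geqslant p$ and $k$ is algebraically closed, there is a Frobenius lift $f$ on $A^\dagger$ such that $(t_f)_M$ is not surjective on $H^n$.
\end{enumerate}
\end{thm}

For (b) we first identify the de~Rham--Witt side for an arbitrary $M$.

\begin{lem}\label{stable}
Let $f$ be a Frobenius lift. For all large $u$ there is a semilinear isomorphism
$$
H^i(M\otimes_{t_f}\WO_{\bar A})\cong H^i(f^{u*}M),
$$
under which $(t_f)_M$ becomes the pull-back by $f^u$. If $(t_f)_M$ is surjective on $H^i$, then so is $f\colon H^i(M)\to H^i(f^*M)$.
\end{lem}

\begin{proof}
Let $\phi$ be the endomorphism of the differential graded algebra $\WO_{\bar A}$ given by $p^qF$ in degree $q$. It becomes bijective after inverting $p$, and $\phi t_f=t_ff$. Hence $1\otimes\phi^u$ identifies $M\otimes_{t_f}\WO_{\bar A}$ with $f^{u*}M\otimes_{t_f}\WO_{\bar A}$.

Choose a finitely generated submodule $L$ with $L[1/p]=M$, and $u\geqslant1$ with $p^u\nabla L\subset L\otimes\Om^1_{A^\dagger}$. Since $f^u$ is divisible by $p^u$ on $\Om^1_{A^\dagger}$, the image of $f^{u*}L$ in $f^{u*}M$ is stable under the connection. Theorem~\ref{main}, applied to this image, gives the first assertion.

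The finite map $f$ has a trace on forms (\cite[Sec.~8]{MW}, \cite[Sec.~3]{vdP}). This is a chain map $\tau$ of $\Om_{A^\dagger}[1/p]$ with $\tau(f(\omega)\eta)=\omega\tau(\eta)$ and $\tau(1)=p^n$. It shows that pull-back by $f$ is injective on cohomology for all rational coefficients. So $H^i(f^*M)$ injects into $H^i(f^{u*}M)$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
Call a finite $A^\dagger[1/p]$-module with a connection, integrable or not, \emph{small} if it has finitely generated $A^\dagger$-submodules
$$
L_0\supset L_1\supset\dots\supset L_q=pL_0,\qquad p\nabla L_j\subset L_{j+1}\otimes\Om^1_{A^\dagger}\quad(j<q),
$$
where $L_0$ generates it after inverting $p$.

Our $M$ is small. Indeed, the $p\nabla_i$ commute and are topologically nilpotent on $M\otimes\cO$. So they preserve a lattice $\Lambda_0$, and they act on $\Lambda_0/p\Lambda_0$ by commuting nilpotent linear maps. This gives lattices $\Lambda_0\supset\dots\supset\Lambda_q=p\Lambda_0$ with $p\nabla_i\Lambda_j\subset\Lambda_{j+1}$. Take $L_j=M\cap\Lambda_j$. These modules are finitely generated, because $M$ embeds in a finite free module and $A^\dagger[1/p]\cap\cO=A^\dagger$.

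Smallness passes to pull-backs and to horizontal submodules. By Lemma~\ref{retract} we may assume that $A$ has coordinates, and it suffices to show that $\Phi_M$ is bijective for small $M$.

Choose finite free modules $G_j$ surjecting onto $L_j$ for $0\leqslant j<q$. Lift the connection to $G=\bigoplus_jG_j[1/p]$ in such a way that $p\nabla$ sends the basis of $G_j$ into $G_{j+1}\otimes\Om^1_{A^\dagger}$, where $G_q=pG_0$. The submodules $\bigoplus_{i<j}pG_i\oplus\bigoplus_{i\geqslant j}G_i$ show that $G$ is small. Hence the kernel of $G\to M$ is small, and $M$ has a presentation by two modules of the same kind as $G$. As in the proof of Theorem~\ref{main}, it remains to invert $1+\Gamma$ for $G$.

The matrix $p\Theta$ of $G$ is integral and block-cyclic, and its block from $G_{q-1}$ to $G_0$ is divisible by $p$. Each term in the expansion of $\Gamma^\nu$ uses this block at least $\lfloor\nu/q\rfloor$ times. For large $c$, Proposition~\ref{decomp}(b) thus gives, entry by entry,
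$$
\Gamma^\nu P^0_D\subset p^{\lfloor\nu/q\rfloor-\nu}P^\nu_{D+3c\nu}\subset p^{\lfloor\nu/q\rfloor}P^0_{D+5c\nu}.
$$
The degrees grow at most linearly in the power of $p$. So $\sum_\nu(-\Gamma)^\nu$ converges on vectors over $P[1/p]$ and inverts $1+\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
We find a direct summand of $M$, on the completion at a closed point, which has no top cohomology but acquires some after a suitable Frobenius pull-back. Write $\rho=\rho(M)$.

\emph{Step 1: a lattice.} We use the cyclic vector argument of Christol and Dwork \cite{CD}. Let $s$ be the rank of $M$, let $\pi=p^{1/s!}$, and put $W'=W(k)[\pi]$. We extend $A^\dagger$, $\cO$ and $M$ to $W'$ and denote the results by $A'$, $\cO'$ and $M'$. Frobenius lifts are extended by $\pi\mapsto\pi$.

For each $i$ choose a cyclic vector $\mu_i\in M\otimes\cO$ for $\nabla_i$, with $\nabla_i^s\mu_i=\sum_{j<s}a_{ij}\nabla_i^j\mu_i$. Let $\lambda$ be the power of $\pi$ with $|\lambda|^{-1}=\max_{i,j}(1,|a_{ij}|^{1/(s-j)})$. The lattice spanned by the $(\lambda\nabla_i)^j\mu_i$ with $j<s$ is stable under $\lambda\nabla_i$. Hence $|\lambda|^{-1}\geqslant\rho>1$. For an $i$ attaining the maximum, $\lambda\nabla_i$ reduces to a linear map with a non-nilpotent companion matrix. Hence $|\lambda|^{-1}=\rho$.

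The $\lambda\nabla_i$ commute and are power-bounded, so they preserve a common $\cO'$-lattice. Choose a basis of it inside $M'$ and write $\lambda\nabla_i=\lambda\partial_i+\Theta_i$. Modulo $\pi$ the matrices $\Theta_i$ commute, and they are not all nilpotent.

\emph{Step 2: a local summand.} There is $g\in A^\dagger\setminus pA^\dagger$ such that, after inverting $g$, the chosen elements form a basis of $M'$, the $dt_i$ form a basis of $\Om^1_{A^\dagger}$, and the $\Theta_i$ have entries in $A'[1/g]$. Choose a closed point $x$ of $\Spec\bar A$ with $g(x)\neq0$ at which the $\Theta_i$ have a non-zero joint eigenvalue. After an affine change of the $t_i$ over $W(k)$, we have $t_i(x)=0$ and this eigenvalue is $(1,\dots,1)$.

The completion of $A'$ at $x$ is $B=W'[[t_1,\dots,t_n]]$, with maximal ideal $\mathfrak m$. Let $L$ be the free $B$-module on our basis. The $\lambda\nabla_i$ preserve each $\mathfrak m^jL$. They decompose the finite length module $L/\mathfrak m^jL$ into generalised joint eigenspaces, indexed by $k^n$. These are $B$-submodules, because $[\lambda\nabla_i,t_{i'}]=\lambda\delta_{ii'}$ is a scalar. In the limit, the eigenvalue $(1,\dots,1)$ yields a non-zero free direct summand $L'$ of $L$, and the projection onto $L'$ commutes with the $\lambda\nabla_i$.

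From now on $\Theta_i$ denotes the matrix for a basis of $L'$, so that $\Theta_i(x)$ is unipotent. In particular $\lambda\nabla_1$ is bijective on $L'/\pi L'$, hence on $L'$. The top de~Rham cohomology of $L'[1/p]$ therefore vanishes.

\emph{Step 3: the choice of $f$.} Let $f$ be a Frobenius lift, with $f(t_i)=t_i^p+pg_i$. It extends to $B$. The module $Q=f^*L'$ is stable under the commuting operators $\Delta_j=(\lambda/p)\nabla_j$. On $\bar Q=Q/\pi Q$ they act by
$$
\bar\Delta_j=\varepsilon\partial_j+\beta_j,\qquad \beta_j=t_j^{p-1}\Xi_j+\sum_i(\partial_jg_i)\,\Xi_i .
$$
Here $\varepsilon=1$ if $\rho=p$ and $\varepsilon=0$ if $\rho>p$. The matrix $\Xi_i$ is obtained from $\Theta_i\bmod\pi$ by raising its entries to the $p$-th power. The $\Xi_i$ commute and are killed by the $\partial_j$. Jacobson's formula, used as in the local Cartier transform \cite{OV}, gives
$$
\chi_j:=\bar\Delta_j^p=\beta_j^p-\varepsilon\,\Xi_j .
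$$

Let $\mathcal R$ be the local ring generated over $k[[t_1^p,\dots,t_n^p]]$ by the $\Xi_i$, with maximal ideal $\mathfrak n$. It contains the $\chi_j$, and $\bar Q$ is a finite $\mathcal R$-module. Neither $\mathcal R$ nor $\bar Q$ depends on $f$. We claim that $f$ can be chosen so that
\begin{equation}\label{sop}
\chi_1,\dots,\chi_n\in\mathfrak n\qquad\text{and}\qquad\dim_k\bar Q/(\chi_1,\dots,\chi_n)\bar Q<\infty .
\end{equation}

We first find suitable $g_i\in k[[t]]$. If $\varepsilon=0$, take $g_i=0$, so that $\chi_j=t_j^{p(p-1)}\Xi_j^p$. If $\varepsilon=1$, take $g_i=t_i+at_i^{p+1}$ with $a\in k^\times$. Then
$$
a^{-p}\chi_j=t_j^{p^2}\Xi_j^p+b\bigl((1+t_j^{p(p-1)})\Xi_j^p-\Xi_j\bigr)\in\mathfrak n,\qquad b=a^{-p}.
$$
Let $\bar Q_b$ be the quotient of $\bar Q$ by the right-hand sides, for any $b\in k$. Then $\bar Q_0$ has finite dimension, say $d$. The condition $\dim\bar Q_b/\mathfrak n^{d+1}\bar Q_b\leqslant d$ is open in $b$, and it implies $\dim\bar Q_b\leqslant d$ by Nakayama's lemma. So all but finitely many $a$ will do.

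Again by Nakayama's lemma, \eqref{sop} persists if the $g_i$ are changed by elements of a sufficiently high power of $(t_1,\dots,t_n)$. Now start from any Frobenius lift $f_1$. For every $\bar A$-linear map $\delta\colon\mathrm{Frob}^*\Omega^1_{\bar A}\to\bar A$, Lemma~\ref{hensel} gives a Frobenius lift $f$ with $f(a)\equiv f_1(a)+p\,\delta(da)$ modulo $p^2$. The values $\delta(dt_i)$ can be prescribed modulo any power of the maximal ideal of $x$. This proves the claim.

\emph{Step 4: conclusion.} The Koszul complex of the $\bar\Delta_j$ on $\bar Q$ is a complex of finite free modules over $k[[t_1^p,\dots,t_n^p]]$, placed in degrees $0,\dots,n$. It is $\mathcal R$-linear and its cohomology is killed by the $\chi_j$. By \eqref{sop} the cohomology has finite length. By the acyclicity lemma \cite[Tag 00N0]{stacks} it is concentrated in degree $n$. It does not vanish there, since the $\bar\Delta_j$ are commuting nilpotent operators on $\bar Q/(\chi_1,\dots,\chi_n)\bar Q\neq0$.

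Put $C=Q/\sum_j\Delta_jQ$. The vanishing in degree $n-1$ shows that $C$ has no $\pi$-torsion. Moreover $C/\pi C$ is a non-zero quotient of some $Q/\mathfrak m^jQ$. The $A'$-span of the pulled-back basis of Step 1 is dense in $f^*L$, so it surjects onto $C/\pi C$. Hence the natural map
$$
H^n(f^*M')\longrightarrow C[1/p]
$$
to the top de~Rham cohomology of $Q[1/p]$ is non-zero. Its composite with $f\colon H^n(M')\to H^n(f^*M')$ factors through the top cohomology of $L'[1/p]$, which is zero by Step 2. So $f$ is not surjective on $H^n$ for $M'$, and therefore not for $M$. Lemma~\ref{stable} concludes the proof.
\end{proof}

\begin{rem}
An overconvergent isocrystal has generic radius $1$, so Theorem~\ref{sharp}(a) applies to it without any Frobenius structure or stable lattice. The threshold is already visible on $\mathbb G_m$. The connection $d+\frac1p\frac{dT}{T}$ has $\rho=p$ and no cohomology, while its pull-back by $T\mapsto T^p$ is trivial.
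\end{rem}

\end{document}
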